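# Jacobians over Q of small conductor with bad reduction in one prime only

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each prime $l$ we construct curves over $\mathbf Q$ of unbounded genus $g$ that have good reduction outside $l$ and whose Jacobians have conductor dividing $l^{cg}$. Here $c$ depends only on $l$. More generally, let $X$ be any curve of genus at least 2 over a number field, with a rational point, and let $p$ be any prime. We show that $X$ has an infinite tower of unramified covers of $p$-power degree in which the Faltings height and the logarithm of the conductor are $O(g)$.

## 1. Introduction.

By a theorem of Fontaine [11], every non-zero abelian variety over $\mathbf Q$ has a bad prime. Schoof [21] showed that one bad prime $l$ is often not enough if little ramification is allowed there. For $l\le5$ no non-zero abelian variety is good outside $l$ and tamely ramified at $l$. For $l=11$ the semi-stable ones are isogenous to powers of $J_0(11)$.

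Here we allow wild ramification at $l$, but bound the conductor exponent by a multiple of the dimension. Powers of a fixed abelian variety are trivial examples, so we consider Jacobians. The modular curves $X_0(l^n)$ have good reduction outside $l$, but their conductor exponents grow like $g\log g$, where $g$ is the genus. Our first result removes the logarithm. Curves are always smooth, projective and geometrically connected.

**Theorem 1.1.** *For every prime $l$ there are an integer $c$ and curves $X_n$ over $\mathbf Q$, of genus $g_n\to\infty$, such that $X_n$ has good reduction outside $l$ and the conductor of its Jacobian divides $l^{cg_n}$.*

By Fontaine's theorem the number of bad primes cannot be lowered. Under the usual conjectures on $L$-functions, Mestre [17] proved that the conductor exceeds $10^g$. So the order of growth should be optimal as well.

The curves of Theorem 1.1 are covers of a Fermat curve, but any curve can serve as the base. We write $h(J/K)$ for the Faltings height of an abelian variety $J$, computed with its Néron model over the ring of integers $O_K$. It is at least the stable height. We write $\mathfrak f(J)$ for the conductor.

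**Theorem 1.2.** *Let $X$ be a curve of genus at least 2 over a number field $K$, with a $K$-rational point, and let $p$ be a prime. Then there are a constant $C$ and a tower*
$$\cdots\longrightarrow X_2\longrightarrow X_1\longrightarrow X$$
*of finite étale morphisms of curves over $K$ with the following properties.*

*(i) Over $\overline K$ the cover $X_n\to X$ is Galois of $p$-power degree, and the genus $g_n$ of $X_n$ tends to infinity.*

*(ii) The curve $X_n$ has good reduction at each prime not dividing $p$ at which $X$ has good reduction.*

*(iii) The Jacobian $J_n$ of $X_n$ satisfies $h(J_n/K)\le Cg_n$ and $\log \mathrm N\mathfrak f(J_n)\le Cg_n$.*

The first step of the proof is group theory. It also gives the following result, which applies in particular to the generic curve of genus $g$.

**Theorem 1.3.** *Let $X$ be a curve of genus at least 2 over a finitely generated field $K$ of characteristic 0, and let $p$ be a prime. There is a finite extension $K'$ of $K$ such that $X_{K'}$ has an infinite tower of geometrically connected étale covers of $p$-power degree that are Galois over $K'$.*

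Venkatesh asked whether there are curves over $\mathbf Q$ of unbounded genus with logarithmic conductor $O(g)$. Keller and Pagano [15] recently constructed some, and Chenal [6] independently found closely related towers. Both start from special hyperelliptic curves of very large genus with rational Weierstrass points. These curves have many bad primes, but few compared to the genus, and this is what makes the Golod–Shafarevich inequality apply. Their towers have two properties that we do not claim for ours: they are étale over an arithmetic surface, and a rational point splits completely in them. What is new here is that the base curve and the prime $p$ are arbitrary, so that one bad prime suffices. The analogue of Theorem 1.1 for number fields is due to Hajir, Maire and Ramakrishna [14].

We use the method of adding deep relations to a Golod–Shafarevich group, as in [13]. It was applied to the monodromy of a particular family of curves in [19]. For an arbitrary curve there are two difficulties.

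The first is that the Galois group acting on the fundamental group may need far more generators than the fundamental group itself. We show that it nevertheless has smaller exponential growth in the relevant filtration. The reason is that the Hilbert series of the outer derivations of the surface Lie algebra still converges at its radius of convergence.

The second is the wild ramification at $p$. We do not try to remove it. Instead we let it increase by $k^{-2}$ in the $k$-th layer of the tower, and show that this costs only $O(k^2)$ relations.

We do not show that our Jacobians are tame or semi-stable at $l$. In particular, we do not answer the question of Brumer and Kramer [5] whether simple semi-stable abelian varieties over $\mathbf Q$ with given bad primes have bounded dimension.

Section 2 defines small and admissible subgroups of the pro-$p$ fundamental group. Section 3 shows that admissible subgroups give covers of small height and conductor. Section 4 contains two local estimates, and in section 5 we prove the three theorems. The proofs use Theorem 6.3, a result on automorphisms of surface groups, which is proved independently in section 6.

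## 2. Small subgroups and admissible subgroups.

Fix a prime $p$ and an integer $g\ge2$. Let $\Pi$ be the pro-$p$ group with generators $y_1,\dots,y_{2g}$ and the single relation
$$\rho=[y_1,y_2]\cdots[y_{2g-1},y_{2g}].$$
Subgroups of profinite groups are understood to be closed, and generation is topological.

We write $C_k$ for the lower central series of $\Pi$ and $D_k$ for its Zassenhaus filtration. So $D_k$ consists of the $y$ for which $y-1$ lies in the $k$-th power of the augmentation ideal of $\mathbf F_p[[\Pi]]$. The $D_k$ are open characteristic subgroups with trivial intersection. They satisfy $C_k\subset D_k$, $[\Pi,D_k]\subset D_{k+1}$ and $D_k^p\subset D_{pk}$.

**Definition 2.1.** A normal subgroup $N\subset\Pi$ is *small* if it is normally generated by countably many elements $r_i\in D_{k_i}$, with $k_i\ge2$, such that
$$1-2g\tau+\tau^2+\sum_i\tau^{k_i}<0$$
for some $\tau$ with $0<\tau<1$.

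By the Golod–Shafarevich theorem in the form given by Vinberg [22], see also [9], *a small subgroup has infinite index*. Since the inequality is strict, $N$ remains small when we add relations whose contribution to the sum is small enough.

Now let $X$ be a curve of genus $g$ over a number field $K$, and let $x\in X(K)$. We identify $\Pi$ with the maximal pro-$p$ quotient of $\pi_1(X_{\overline K},x)$. The point $x$ gives an action of $G_K=\mathrm{Gal}(\overline K/K)$ on $\Pi$, and $\Pi\rtimes G_K$ is a quotient of $\pi_1(X,x)$. For a $G_K$-stable normal subgroup $N$ we let $L(N)$ be the Galois extension of $K$ cut out by the action on $\Pi/N$.

**1. Covers.** Let $M$ be an open, normal and $G_K$-stable subgroup of $\Pi$. The subgroup $M\rtimes G_K$ defines a geometrically connected étale cover $X_M\to X$ over $K$. Over $\overline K$ it is Galois with group $\Pi/M$. Its fibre over $x$ is the $G_K$-set $\Pi/M$, so $X_M$ has a $K$-rational point.

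Let $S$ consist of the primes over $p$ and the bad primes of $X$. By the specialization theorem for the fundamental group [12, Exp. X and XIII], the action of $G_K$ on $\Pi$ is unramified at the finite primes outside $S$. At these primes $X_M$ extends to a finite étale cover of the smooth model of $X$. So $X_M$ has good reduction outside $S$.

**2. Discs.** Let $T$ be a rational function on $X$ with a simple zero at $x$. We call $T$ an *integral parameter* if the functions on some affine neighbourhood of $x$ have their Taylor expansions in $O_K[[T]]\otimes\mathbf Q$. By Eisenstein's theorem on algebraic power series, any local parameter becomes integral after division by a suitable positive integer. It remains integral after further such divisions.

For each finite prime $v$ of $K$ an integral parameter gives a morphism
$$B_v=\mathrm{Spec}\,(O_v[[T]]\otimes\mathbf Q)\longrightarrow X$$
that sends the point $T=0$ to $x$. Given a prime $\mathfrak v$ of $\overline K$ over $v$, let $\Theta_{\mathfrak v}\subset\Pi$ be the image of the kernel of $\pi_1(B_v,0)\to G_{K_v}$. This group does not change when $K$ is replaced by a finite extension. We have $\gamma(\Theta_{\mathfrak v})=\Theta_{\gamma\mathfrak v}$ for $\gamma\in G_K$.

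**Definition 2.2.** A $G_K$-stable normal subgroup $N\subset\Pi$ is *admissible* if

(i) the number fields contained in $L(N)$ have bounded root discriminant;

(ii) for some integral parameter, $N$ contains $\Theta_{\mathfrak v}$ for every finite prime $\mathfrak v$ of $\overline K$.

Condition (ii) says that all covers defined by $N$ split geometrically over one adelic disc around $x$.

## 3. A criterion.

The two propositions of this section reduce Theorem 1.2 to the existence of an admissible subgroup of infinite index.

For a curve $Y$ over $K$ with Jacobian $J$, let $\Lambda\subset H^0(Y,\Omega^1)$ be the lattice of invariant differentials on the Néron model of $J$. At each complex embedding we use the inner product $\frac i2\int_Y\omega\wedge\overline{\omega'}$. Then
$$[K:\mathbf Q]\,h(J/K)=\widehat{\deg}\,\det\Lambda .$$
The first proof is a simple instance of Bost's slope method [4].

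**Proposition 3.1.** *Let $N$ be admissible. There is a constant $C$ such that, for every open normal $G_K$-stable subgroup $M\supset N$, the Jacobian $J$ of $Y=X_M$ satisfies $h(J/K)\le Cg_Y$. Here $g_Y$ is the genus of $Y$.*

**Proof.** Put $L=L(M)$ and $n=[\Pi:M]$. The fibre over $x$ consists of $n$ points $y\in Y(L)$. The function $T$ of Definition 2.2 is a local parameter at each of them. Write the expansion at $y$ of a differential $\omega$ as
$$\omega=\sum_{i\ge0}c_{y,i}(\omega)\,T^i\,dT.$$
A non-zero regular differential has $n(2g-2)$ zeroes, so it cannot vanish to order $2g-1$ at all $n$ points. Hence the linear forms $c_{y,i}$ with $i\le2g-2$ span the dual of $H^0(Y_L,\Omega^1)$. We bound these forms at all places.

*Step 1. For $\omega\in\Lambda$, the coefficient $c_{y,i}(\omega)$ lies in the inverse different $\mathfrak d_{L/K}^{-1}$.*

Let $F$ be the completion of $L$ at a prime over $v$. By condition (ii), the cover $Y$ becomes trivial over $B_v\otimes F$. Compose the section through $y$ with an Abel–Jacobi map $Y\to J$ defined over $K$. This gives a point $P(T)\in J(O_F[[T]]\otimes\mathbf Q)$ with
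$$P^*\omega=\sum_i c_{y,i}(\omega)T^idT.$$

Let $b\in O_F$ and $R=O_v[[T,T']]$. The sum of the conjugates of $P(T+bT')$ under $\mathrm{Gal}(F/K_v)$ is a point $Q\in J(R\otimes\mathbf Q)$. Let $f\in R\otimes\mathbf Q$ be the value of $Q^*\omega$ on the derivation $\partial/\partial T'$. Since $\omega$ is translation invariant, we have
$$f(T,0)=\sum_i\mathrm{Tr}_{F/K_v}\bigl(b\,c_{y,i}(\omega)\bigr)\,T^i.$$

Let $\varpi$ be a uniformizer of $O_v$. The discrete valuation ring $R_{(\varpi)}$ has ramification index 1 over $O_v$, and the residue field extension is separable. Néron models commute with such a base change [3, 7.2, Thm. 1]. So $Q$ extends to an $R_{(\varpi)}$-point of the Néron model. As $\partial/\partial T'$ preserves $R_{(\varpi)}$, we get
$$f\in R_{(\varpi)}\cap(R\otimes\mathbf Q)=R.$$
Hence the traces above are integral for every $b$, which proves Step 1.

*Step 2. At every complex embedding, the forms $c_{y,i}$ with $i\le 2g-2$ have norm at most a constant $C_0$ independent of $M$.*

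Choose $r>0$ so that, for each embedding of $K$ in $\mathbf C$, the function $T$ identifies a neighbourhood of $x$ with the disc $|T|<r$. This disc lifts to $Y$ through $y$. Integrating over the lift gives
$$\|\omega\|^2\ \ge\ \pi\sum_i|c_{y,i}(\omega)|^2\,\frac{r^{2i+2}}{i+1},$$
and Step 2 follows.

Now choose $g_Y$ independent forms among these $c_{y,i}$. By Step 1 their exterior product is a non-zero map
$$\det\Lambda\otimes O_L\longrightarrow\mathfrak d_{L/K}^{-g_Y}.$$
By Step 2 and Hadamard's inequality it has norm at most $C_0^{g_Y}$ at each complex embedding. Comparing degrees, we find
$$[L:\mathbf Q]\,h(J/K)\ \le\ g_Y\log\mathrm N\mathfrak d_{L/K}+g_Y[L:\mathbf Q]\log C_0.$$
Therefore $h(J/K)\le g_Y(\log\mathrm{rd}(L)+\log C_0)$, where $\mathrm{rd}(L)$ is the root discriminant. This is bounded as required by condition (i). ∎

For semi-stable curves the next inequality is a familiar consequence of the Noether formula. We need it without that hypothesis.

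**Proposition 3.2.** *There is an absolute constant $c_0$ with the following property. If $Y$ is a curve of genus $g_Y\ge2$ over a number field $K$, with a $K$-rational point and with Jacobian $J$, then*
$$\log\mathrm N\mathfrak f(J)\ \le\ [K:\mathbf Q]\,\bigl(12\,h(J/K)+c_0\,g_Y\bigr).$$

**Proof.** Let $\mathcal Y$ be the minimal regular model over $O_K$, let $\omega$ be its dualizing sheaf, and put $\lambda=\det R\Gamma(\mathcal Y,\omega)$. Since $\mathcal Y$ has a section, it is cohomologically flat and $\mathrm{Pic}^0_{\mathcal Y}$ is the identity component of the Néron model [3, 9.5]. By duality $\lambda=\det\Lambda$.

Over $K$, Mumford's isomorphism identifies $\lambda^{\otimes12}$ with the Deligne pairing $\langle\omega,\omega\rangle$; see [7]. It is canonical up to sign and commutes with field extensions. Define a fractional ideal $\Delta$ by the equality of lattices
$$\langle\omega,\omega\rangle=\Delta\cdot\lambda^{\otimes12}.$$
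Saito's theorem [20, Thm. 1] states that
$$\mathrm{ord}_v\Delta=\chi(\mathcal Y_{\bar v})-\chi(Y_{\overline K})+\mathrm{Sw}_v(V).$$
Here $\mathcal Y_{\bar v}$ is the geometric fibre, $V=H^1(Y_{\overline K},\mathbf Q_q)$ for a prime $q$ invertible at $v$, and $\mathrm{Sw}_v$ is the Swan conductor. The first cohomology group of $\mathcal Y_{\bar v}$ injects into the inertia invariants $V^{I_v}$, and the second is non-zero. Therefore
$$\mathrm{ord}_v\Delta\ \ge\ \dim(V/V^{I_v})+\mathrm{Sw}_v(V)=\mathrm{ord}_v\,\mathfrak f(J).$$
So it suffices to bound $\log\mathrm N\Delta$.

Let $L$ be a finite extension of $K$ over which $Y$ is semi-stable. Let $\mathcal Y'$, $\omega'$, $\lambda'$ and $\Delta'$ be the corresponding objects over $O_L$. The Noether formula [10], [18] reads
$$12\,\widehat{\deg}\,\lambda'-\log\mathrm N\Delta'=\omega_{\rm Ar}^2+\sum_{\sigma:L\to\mathbf C}\delta(Y_\sigma)-4g_Y[L:\mathbf Q]\log2\pi.$$
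The Arakelov self-intersection $\omega^2_{\rm Ar}$ is non-negative [10]. Wilms [23] proved that Faltings' invariant satisfies $\delta(Y_\sigma)>-2g_Y\log(2\pi^4)$. So the right hand side is at least $-c_0g_Y[L:\mathbf Q]$ for an absolute constant $c_0$.

We claim that
$$\langle\omega',\omega'\rangle\ \subset\ \langle\omega,\omega\rangle\otimes O_L.\tag{1}$$
Granting this, we take degrees and obtain
$$12\,\widehat{\deg}\,\lambda'-\log\mathrm N\Delta'\ \le\ [L:K]\,\bigl(12\,\widehat{\deg}\,\lambda-\log\mathrm N\Delta\bigr),$$
which gives the required bound.

To prove (1), let $\mathcal Z$ be a regular model over $O_L$ that dominates $\mathcal Y\otimes O_L$ and $\mathcal Y'$. Let $\mathcal M$ and $\mathcal M'$ be the pull-backs of $\omega$ and $\omega'$ to $\mathcal Z$. The Deligne pairing commutes with base change and with birational pull-back. So the two lattices in (1) are $\langle\mathcal M',\mathcal M'\rangle$ and $\langle\mathcal M,\mathcal M\rangle$. Write $\mathcal M=\mathcal M'(E)$ with $E$ a vertical divisor.

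We show that $E$ is effective. The sheaf $\omega'^{\otimes3}$ is generated by its global sections, since it is the pull-back of a very ample sheaf on the stable model. Let $s$ be such a section. It is also a section of $\omega_{\mathcal Z}^{\otimes3}$. Let $\nu:\mathcal W\to\mathcal Y\otimes O_L$ be the normalization. Outside finitely many closed points of $\mathcal W$, the morphism $\mathcal Z\to\mathcal W$ is an isomorphism. There, by duality for the finite map $\nu$, the sheaf $\omega_{\mathcal Z}$ is the product of $\nu^*\omega$ and the conductor ideal. So $s$ is a section of $\nu^*\omega^{\otimes3}$ outside finitely many points, and hence on all of the normal scheme $\mathcal W$. It follows that $\mathcal M'^{\otimes3}\subset\mathcal M^{\otimes3}$, so $E\ge0$.

At a prime $\mathfrak p$ of $L$, the lattice $\langle\mathcal M,\mathcal M\rangle$ equals $\mathfrak p^{-m}\langle\mathcal M',\mathcal M'\rangle$, where $m$ is the degree of $\mathcal M\otimes\mathcal M'$ on the part of $E$ over $\mathfrak p$. Since $\mathcal Y$ and $\mathcal Y'$ are minimal, both $\mathcal M$ and $\mathcal M'$ have non-negative degree on every vertical curve. So $m\ge0$, and (1) follows. ∎

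## 4. Wild ramification in central layers.

In this section $F$ is an extension of $\mathbf Q_p$ of degree $n$ that contains the $p$-th roots of unity. The valuation $v$ on $\overline F$ is normalized by $v(p)=1$. Both results say that a Galois invariant layer of exponent $p$ has very little ramification, once a subspace of controlled dimension has been removed.

For rational $s>0$, let $R_s$ be the ring of series $\sum a_iT^i\in F[[T]]$ with $v(a_i)+is\to\infty$. It is the ring of functions on the closed disc $v(T)\ge s$. By Weierstrass preparation it is a principal ideal domain. Its units are the series with $v(a_i)+is>v(a_0)$ for all $i\ge1$.

The point $T=0$ gives a decomposition $\pi_1(\mathrm{Spec}\,R_s)=\Theta(s)\rtimes G_F$. For $s'\ge s$ there is a $G_F$-equivariant map $\Theta(s')\to\Theta(s)$.

**Proposition 4.1.** *Let $Z$ be a finite-dimensional $\mathbf F_p$-vector space and let $\varphi:\Theta(s)\to Z$ be a continuous $G_F$-invariant homomorphism. For rational $\varepsilon>0$, the image of $\Theta(s+\varepsilon)$ in $Z$ has dimension at most $9n/\varepsilon$. It is zero when $\varepsilon>3$.*

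**Proof.** Compose $\varphi$ with a linear form on $Z$. The result extends to a character of $\pi_1(\mathrm{Spec}\,R_s)$ that is trivial on $G_F$. By Kummer theory it comes from the $p$-th root of a unit of $R_s$ with constant term 1. Let $U$ be the group of these units.

Put $m=\lfloor3/\varepsilon\rfloor$. Let $U'\subset U$ consist of the series with $v(a_i)+is\ge3$ for $1\le i\le m$. The series with $v(a_i)+is\ge0$ for all $i$ form a ring, and $U'$ is the kernel on $U$ of reduction of this ring modulo $p^3$ and the terms of degree greater than $m$. So $U'$ is a subgroup of index at most $p^{3nm}$.

An element of $U'$ satisfies $v(a_i)+i(s+\varepsilon)\ge3$ for every $i\ge1$. Since $3>p/(p-1)$, the binomial series shows that it is a $p$-th power in $R_{s+\varepsilon}$. Hence the restrictions of our characters to $\Theta(s+\varepsilon)$ span a space of dimension at most $3nm$. ∎

For a finite extension $L$ of $F$ with absolute ramification index $e_L$, put
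$$d(L)=v(\mathfrak d_{L/F})+1/e_L.$$
The important point in the next result is that the bound does not depend on $L$.

**Proposition 4.2.** *Let $F\subset L\subset M$ be finite Galois extensions of $F$. Suppose that $\mathrm{Gal}(M/L)$ is killed by $p$ and is central in $\mathrm{Gal}(M/F)$. For every $\varepsilon>0$ there is a subgroup $W\subset\mathrm{Gal}(M/L)$ such that*

*(i) $\dim W\le4p^3n/\varepsilon$, and $W=0$ when $\varepsilon>3$;*

*(ii) $d(L')\le d(L)+\varepsilon$ for every field $L'$ with $L\subset L'\subset M^W$.*

**Proof.** Let $W$ be the image under the reciprocity map of
$$U=\{1+y:\ y\in L,\ v(y)\ge\varepsilon\}.$$

A character of $\mathrm{Gal}(L'/L)$ has conductor exponent at most $\varepsilon e_L+1$. The proportion of ramified characters is $1-e_L/e_{L'}$. The conductor-discriminant formula gives
$$v(\mathfrak d_{L'/L})\ \le\ \Bigl(1-\frac{e_L}{e_{L'}}\Bigr)\Bigl(\varepsilon+\frac1{e_L}\Bigr)\ \le\ \varepsilon+\frac1{e_L}-\frac1{e_{L'}}.$$
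This is (ii).

An element $1+y$ with $v(y)>2$ is a $p$-th power. So $W=0$ for $\varepsilon>3$, and in proving (i) we may assume that $\varepsilon\le3$.

The characters of $\mathrm{Gal}(M/L)$ give characters $\chi:L^*\to\mathbf C^*$ that are invariant under $\mathrm{Gal}(L/F)$. Suppose that $\chi$ is non-trivial on $U$. Let $b=b(\chi)$ be the largest value of $v(y)$ for which $\chi(1+y)\ne1$. Then $\varepsilon\le b\le2$.

Fix a non-trivial additive character of $\mathbf Q_p$ and let $\psi$ be its composite with $\mathrm{Tr}_{L/\mathbf Q_p}$. There is a number $\beta\in v(L^*)$ such that, for $a\in L$ and real $t$,
$$\psi(ay)=1\ \text{ for all } y \text{ with } v(y)>t\quad\Longleftrightarrow\quad v(a)+t+\beta\ge0.$$
The map $y\mapsto\chi(1+y)$ is additive on the ideal $v(y)>b/2$. So on this ideal it equals $\psi(ay)$ for some $a\in L$, and necessarily $v(a)=-b-\beta$. The invariance of $\chi$ implies that $v(\sigma a-a)\ge-b/2-\beta$ for all $\sigma\in\mathrm{Gal}(L/F)$. In other words,
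$$v(\sigma a/a-1)\ \ge\ b/2\ \ge\ \varepsilon/2.\tag{2}$$

*Step 1. There are few possible values of $b$.*

If $v(z-1)\ge\eta>0$, then $v(z^p-1)\ge\min(p\eta,\eta+1)$. Let $m\ge0$ be the least integer with $p^m\varepsilon/2\ge1$, and put $q=p^{m+2}$. Then $q\le2p^3/\varepsilon$. By (2), the element $z=a^q$ satisfies $v(\sigma z-z)\ge v(z)+3$ for all $\sigma$.

By Ax's theorem [2] there is $z_0\in F$ with
$$v(z-z_0)\ \ge\ \min_\sigma v(\sigma z-z)-\frac p{(p-1)^2}\ >\ v(z).$$
Hence $q\,v(a)\in v(F^*)$. So $b$ lies in the coset $-\beta+\frac1{qe_F}\mathbf Z$. As $0<b\le2$, it takes at most $2qe_F$ values.

*Step 2. Each value of $b$ contributes a bounded dimension.*

Let $\mathfrak c$ be the fractional ideal of $L$ of valuation $-b-\beta$, and let $\mathfrak m$ be the maximal ideal. The restriction of $\chi$ to $\{1+y:v(y)\ge b\}$ corresponds, additively in $\chi$, to the class of $a$ in $\mathfrak c/\mathfrak m\mathfrak c$. By (2) this class is fixed by $\mathrm{Gal}(L/F)$.

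The space $\mathfrak c/\mathfrak m\mathfrak c$ is a line over the residue field of $L$, and the action on it is semilinear. So the ratio of two non-zero fixed vectors lies in the residue field of $F$. The fixed vectors therefore have $\mathbf F_p$-dimension at most $n/e_F$.

We filter the character group of $W$ by the value of $b$. The two steps give $\dim W\le2qn\le4p^3n/\varepsilon$. ∎

## 5. Construction of the towers.

We return to the notation of section 2. From the next section we use Theorem 6.3: every finitely generated subgroup of $\mathrm{Aut}(\Pi)$ has an open subgroup that acts by inner automorphisms on the quotient of $\Pi$ by some small subgroup.

**Proposition 5.1.** *For every curve $X$ of genus $g\ge2$ over a number field $K$, every $x\in X(K)$ and every prime $p$, the group $\Pi$ has an admissible subgroup of infinite index.*

**Proof.** The automorphisms of $\Pi$ that act trivially on $\Pi/D_2$ form an open pro-$p$ subgroup of $\mathrm{Aut}(\Pi)$; see [8, Ch. 5]. So the image of $G_K$ has an open subgroup that is the Galois group of a pro-$p$ extension of a number field, ramified at finitely many primes. By class field theory it is finitely generated.

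Theorem 6.3 now gives a small subgroup $N_1$ and a finite Galois extension $K'/K$ such that $G_{K'}$ acts on $\Pi/N_1$ by inner automorphisms. We may assume that $K'$ contains the $p$-th roots of unity. Every normal subgroup of $\Pi$ that contains $N_1$ is then $G_{K'}$-stable. Choose an integral parameter $T$.

*Step 1. For $\mathfrak v$ not dividing $p$ we have $\Theta_{\mathfrak v}\subset N_1$.*

Let $F$ be the completion of $K'$ at $\mathfrak v$. The image of $\Theta_{\mathfrak v}$ in $\Pi/N_1$ is a pro-$p$ group on which $G_F$ acts through a pro-$p$ group. If this image were non-trivial, it would have a non-trivial $G_F$-invariant character of order $p$. The ring $O_F[[T]]\otimes\mathbf Q$ is a principal ideal domain. So, as in Proposition 4.1, the character would come from the $p$-th root of a unit with constant term 1. Such a unit lies in $1+TO_F[[T]]$ and is a $p$-th power. This is a contradiction.

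*Step 2. The primes over $p$.*

For each prime $w$ of $K'$ over $p$, choose a prime of $\overline K$ above it. Write $\Theta_w(s)$ for the group $\Theta(s)$ of section 4 with $F=K'_w$. The inclusion $O_w[[T]]\otimes\mathbf Q\subset R_s$ gives a $G_{K'_w}$-equivariant map $\Theta_w(s)\to\Pi$.

Let $k_1\ge2$ be an integer, to be chosen below. Put
$$\varepsilon_k=\begin{cases}4&\text{for }k<k_1,\\ k^{-2}&\text{for }k\ge k_1,\end{cases}\qquad s_1=1,\qquad s_{k+1}=s_k+\varepsilon_k.$$
We construct normal subgroups $N_1\subset N_2\subset\cdots$ so that the finite groups $P_k=\Pi/N_kD_k$ satisfy the following for every $w$ over $p$.

(a) The image of $\Theta_w(s_k)$ in $P_k$ is trivial.

(b) The extension $L_{w,k}$ of $K'_w$ cut out by $P_k$ satisfies $d(L_{w,k})\le s_k$.

Both hold for $k=1$, because $P_1$ is trivial. Suppose that $N_k$ has been constructed. Let $Q=\Pi/N_kD_{k+1}$ and let $Z$ be the image of $D_k$ in $Q$. Then $Z$ is central, it is killed by $p$, and $Q/Z=P_k$. The group $G_{K'}$ acts on $Q$ by inner automorphisms, so it acts trivially on $Z$ and on $Q^{\rm ab}$.

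By (a), the group $\Theta_w(s_k)$ maps to $Z$, and this map is Galois invariant. So Proposition 4.1 bounds the dimension of the image of $\Theta_w(s_{k+1})$. Choose a basis of this image and lift it to $D_k$.

Next let $M_w$ be the extension of $K'_w$ cut out by $Q$. Sending $\sigma$ to the map $y\mapsto\sigma(y)y^{-1}$ gives a Galois equivariant embedding
$$\mathrm{Gal}(M_w/L_{w,k})\hookrightarrow\mathrm{Hom}(Q^{\rm ab},Z).$$
The action on the target is trivial. So the group on the left is central in $\mathrm{Gal}(M_w/K'_w)$ and is killed by $p$. Let $W_w$ be the subgroup given by Proposition 4.2 for $\varepsilon=\varepsilon_k$. For $\sigma$ in a basis of $W_w$ and $1\le j\le2g$, lift the element $\sigma(y_j)y_j^{-1}\in Z$ to $D_k$.

Let $N_{k+1}$ be normally generated by $N_k$ and all these lifts, for all $w$. Then (a) holds for $k+1$. The group $P_{k+1}$ surjects onto $P_k$, and $W_w$ acts trivially on it. Hence
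$$L_{w,k}\subset L_{w,k+1}\subset M_w^{W_w},$$
which gives (b).

For $k<k_1$ we have added no relations. For $k\ge k_1$ we have added at most $c_1k^2$ relations, all in $D_k$, where $c_1$ depends only on $g$, $p$ and $[K':\mathbf Q]$. Let $\tau$ be the number that occurs in Definition 2.1 for $N_1$. The sum $c_1\sum_{k\ge k_1}k^2\tau^k$ tends to 0 as $k_1\to\infty$. So we can fix $k_1$ such that the closure $N'$ of $\bigcup N_k$ is small. In particular $N'$ has infinite index. Moreover $\Pi/N'$ is the projective limit of the $P_k$.

The sequence $s_k$ is bounded, say by the integer $s$. By (a), the group $\Theta_w(s)$ maps into $N'$. The substitution $T=p^sT'$ maps $R_s$ into $O_w[[T']]\otimes\mathbf Q$, and it does not change the discs at the other primes. We replace $T$ by the integral parameter $T'$. By Step 1 and the $G_{K'}$-stability of $N'$, the group $N'$ now contains $\Theta_{\mathfrak v}$ for *every* finite prime $\mathfrak v$.

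Let $L_k$ be the extension of $K'$ cut out by $P_k$. It is a $p$-extension that is unramified at the finite primes outside $S$. It is tame at the primes of $S$ that do not divide $p$. At the primes over $p$ its different is bounded by (b). Hence the root discriminants of the $L_k$ are bounded.

*Step 3. Descent to $K$.*

Let $N$ be the intersection of the finitely many $G_K$-conjugates of $N'$. It is normal, $G_K$-stable and of infinite index. Since $G_K$ permutes the groups $\Theta_{\mathfrak v}$, they all lie in $N$.

Every number field in $L(N)$ is contained in the compositum of the conjugates over $K$ of some $L_k$. There are at most $[K':K]$ such conjugates, and the root discriminant of a compositum is at most the product of the root discriminants. So $N$ is admissible. ∎

**Proof of Theorem 1.2.** Let $N$ be as in Proposition 5.1, and let $X_n$ be the cover attached to the open subgroup $ND_n$. The degrees tend to infinity because $N$ has infinite index. Parts (i) and (ii) now follow from section 2. Each $X_n$ has a $K$-rational point, so part (iii) follows from Propositions 3.1 and 3.2. ∎

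**Proof of Theorem 1.1.** Let $m\ge4$ be a power of $l$. The Fermat curve $u^m+v^m=w^m$ is smooth over $\mathbf Z[\frac1l]$, has genus at least 3, and contains the point $(0:1:1)$. Apply Theorem 1.2 to it with $K=\mathbf Q$ and $p=l$. ∎

**Proof of Theorem 1.3.** After a finite extension of $K$ we may assume that $X$ has a rational point, that $K$ contains the $p$-th roots of unity, and that $G_K$ acts on $\Pi$ through a pro-$p$ group.

Spread out the pointed curve over a normal affine scheme $U$ of finite type over $\mathbf Z[\frac1p]$ with function field $K$. The action on $\Pi$ factors through $\pi_1(U)$ by [12, Exp. XIII]. The unit group and the Picard group of $U$ are finitely generated, so $H^1(U,\mathbf F_p)$ is finite. Hence the image of $G_K$ in $\mathrm{Aut}(\Pi)$ is finitely generated.

By Theorem 6.3 there are a small subgroup $N$ and a finite extension $K'$ such that $G_{K'}$ acts on $G=\Pi/N$ by inner automorphisms. This gives a homomorphism
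$$\Pi\rtimes G_{K'}\longrightarrow\mathrm{Inn}(G)$$
whose restriction to $\Pi$ is surjective. So the finite quotients of $\mathrm{Inn}(G)$ define geometrically connected Galois covers of $X_{K'}$.

It remains to see that $\mathrm{Inn}(G)$ is infinite. If not, the centre of $G$ is open, and hence finitely generated. Add to $N$ the $p^m$-th powers of lifts of its generators. These lie in $D_{p^m}$, so for large $m$ we obtain a small subgroup of finite index. This is impossible. ∎

## 6. Automorphisms of pro-p surface groups.

This section is independent of sections 3, 4 and 5. Its purpose is to prove Theorem 6.3. We begin with a lemma on growth.

**Lemma 6.1.** *Let $\mathfrak u=\bigoplus_{k\ge1}\mathfrak u_k$ be a graded Lie algebra over a field, with $u_k=\dim\mathfrak u_k$ finite. Suppose that it is generated by subspaces $E_k\subset\mathfrak u_k$ whose dimensions are bounded by a polynomial in $k$. If $\sum u_kt^k$ converges at a point $t_0$ with $0<t_0<1$, then it converges at some $t>t_0$.*

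**Proof.** Let $U=\bigoplus U_k$ be the enveloping algebra, and put $h_k=\dim U_k$. By the Poincaré–Birkhoff–Witt theorem,
$$\sum_k h_kt^k=\prod_k(1-t^k)^{-u_k}.$$
So this series converges at $t_0$. Choose $n\ge 1$ with $\sum_{k\ge n}h_kt_0^k<1$. For $k\ge n$ put
$$V_k=\sum_{i<n}U_iE_{k-i}\ \subset\ U_k,\qquad\text{and let}\qquad V(t)=\sum_{k\ge n}\dim(V_k)\,t^k.$$
Then $V(t_0)<1$. The coefficients of $V(t)$ grow at most polynomially, so $V$ is continuous on $[0,1)$. Hence $V(t)<1$ for some $t>t_0$.

Read a product of generators from left to right, and cut it whenever the current piece reaches degree at least $n$. This shows that $U$ is the sum of the spaces $V_{k_1}\cdots V_{k_r}U_i$ with $r\ge0$ and $i<n$. Therefore
$$\sum_kh_kt^k\ \le\ \frac1{1-V(t)}\sum_{i<n}h_it^i\ <\ \infty.$$
Since $u_k\le h_k$, the lemma follows. ∎

Next we recall some standard facts about the graded Lie algebra
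$$\mathfrak g=\bigoplus_{k\ge1}\mathfrak g_k,\qquad\mathfrak g_k=C_k/C_{k+1};$$
compare [1]. Put $H=\mathfrak g_1$. By Labute [16], $\mathfrak g$ is the quotient of the free Lie algebra over $\mathbf Z_p$ on $y_1,\dots,y_{2g}$ by the relation $r=\sum_i[y_{2i-1},y_{2i}]$. Each $\mathfrak g_k$ is a free $\mathbf Z_p$-module, and the ranks $\ell_k$ satisfy
$$\prod_k(1-t^k)^{\ell_k}=1-2gt+t^2.$$
Let $\alpha>1$ be the larger root of $\alpha^2-2g\alpha+1=0$. Möbius inversion gives
$$\ell_k=\alpha^k/k+O(\alpha^{k/2}).$$

The centre of $\mathfrak g/p\mathfrak g$ is zero in degrees $k\ge2$. Indeed, in the free Lie algebra the ideal generated by $y_2,\dots,y_{2g}$ is free on the elements $\mathrm{ad}(y_1)^jy_i$ with $j\ge0$ and $i\ge2$. The relation $\mathrm{ad}(y_1)^jr$ expresses $\mathrm{ad}(y_1)^{j+1}y_2$ in terms of the generators with $i\ge3$. So the image of this ideal in $\mathfrak g/p\mathfrak g$ is a free Lie algebra of infinite rank. It has trivial centre and contains all elements of degree at least 2.

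Let $\mathrm{Der}_k$ be the module of derivations of $\mathfrak g$ of degree $k$. It is the kernel of the surjective map
$$\mathfrak g_{k+1}^{\,2g}\longrightarrow\mathfrak g_{k+2},\qquad(z_j)\longmapsto\sum_i\bigl([z_{2i-1},y_{2i}]+[y_{2i-1},z_{2i}]\bigr).\tag{3}$$
For $k\ge2$ the map $\mathrm{ad}:\mathfrak g_k\to\mathrm{Der}_k$ is injective modulo $p$. Its cokernel is therefore free, of rank
$$o_k=2g\ell_{k+1}-\ell_{k+2}-\ell_k.$$
Since $2g\alpha=\alpha^2+1$, the leading terms cancel:
$$o_k=\alpha^k\Bigl(\frac{\alpha^2+1}{k+1}-\frac{\alpha^2}{k+2}-\frac1k\Bigr)+O(\alpha^{k/2})=O(\alpha^k/k^2).\tag{4}$$
In particular $\sum o_k\alpha^{-k}$ *converges*.

We also need an automorphism $\theta$ of $\Pi$ that acts on $H$ as the scalar $\kappa=1+p$. To construct it, work in the free pro-$p$ group on the $y_j$, with its lower central series. The substitution $y_j\mapsto y_j^\kappa$ sends $\rho$ to $\rho^{\kappa^2}$ modulo the third term. The analogue of (3) for the free Lie algebra is surjective. So we can correct the images of the $y_j$, one degree at a time, until in the limit $\rho$ is sent to $\rho^{\kappa^2}$. The resulting automorphism induces $\theta$.

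Now let $A\subset\mathrm{Aut}(\Pi)$ be a finitely generated pro-$p$ group that contains $\theta$ and the inner automorphisms. For $k\ge1$ let $A_k$ be the kernel of its action on $\Pi/C_{k+1}$. The Johnson homomorphism sends $\sigma\in A_k$ to the derivation given by $y_j\mapsto\sigma(y_j)y_j^{-1}$. It embeds
$$\mathfrak a=\bigoplus_{k\ge1}\mathfrak a_k,\qquad\mathfrak a_k=A_k/A_{k+1},$$
in $\bigoplus\mathrm{Der}_k$ as a graded Lie algebra. The embedding is $A$-equivariant, and its image contains the ideal $\mathrm{ad}\,\mathfrak g$. Let $u_k$ be the rank of $\mathfrak a_k/\mathrm{ad}\,\mathfrak g_k$. For $k\ge2$ this module is free and $u_k\le o_k$.

**Proposition 6.2.** *There is a number $\tau$ with $1/\alpha<\tau<1$ for which $\sum u_k\tau^k$ converges.*

**Proof.** By (4) the series converges at $1/\alpha$. We apply Lemma 6.1 to $\mathfrak u=(\mathfrak a/\mathrm{ad}\,\mathfrak g)\otimes\mathbf Q_p$. It suffices to show that the dimension of
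$$M_k=\bigl(\mathfrak a_k/[\mathfrak a,\mathfrak a]_k\bigr)\otimes\mathbf Q_p$$
is bounded by a polynomial in $k$.

The pro-$p$ group $A/A_1\subset\mathrm{GL}(H)$ is $p$-adic analytic, and hence finitely presented [8, Ch. 4]. As $A$ is finitely generated, $A_1$ is normally generated in $A$ by finitely many elements, say by $s$ of them.

Fix $k$. The group $A_1/A_{k+1}$ is torsion-free, nilpotent and $p$-adic analytic. Let $\mathfrak n$ be its Lie algebra over $\mathbf Q_p$. It is filtered, with graded pieces $\mathfrak a_j\otimes\mathbf Q_p$ for $1\le j\le k$. Conjugation by $\theta$ acts on the $j$-th piece as $\kappa^j$, and these scalars are distinct. So the eigenspaces of $\theta$ form a grading of $\mathfrak n$. This grading identifies $\mathfrak n$ with the Lie algebra $(\mathfrak a/\mathfrak a_{>k})\otimes\mathbf Q_p$. In particular, $M_k$ is the $\kappa^k$-eigenspace of
$$\mathfrak n/[\mathfrak n,\mathfrak n]=(A_1/A_{k+1})^{\rm ab}\otimes\mathbf Q_p.$$
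This module for $A/A_1$ is generated by $s$ elements. Since $\theta$ is central in $A/A_1$, the eigenspace $M_k$ is a direct summand. So it is generated by $s$ elements too.

On the other hand, $M_k$ is a subquotient of $\mathrm{Hom}(H,H^{\otimes(k+1)})\otimes\mathbf Q_p$. The matrix entries of $\sigma\in\mathrm{GL}(H)$ on this space are polynomials of degree $k+2$ in the $8g^2$ entries of $\sigma$ and $\sigma^{-1}$. So these operators span a space of dimension at most $(k+3)^{8g^2}$. It follows that
$$\dim M_k\le s\,(k+3)^{8g^2},$$
as required. ∎

**Theorem 6.3.** *Let $\Gamma$ be a finitely generated subgroup of the profinite group $\mathrm{Aut}(\Pi)$. Then there are a small subgroup $N\subset\Pi$ and an open subgroup of $\Gamma$ that preserves $N$ and acts on the infinite group $\Pi/N$ by inner automorphisms.*

**Proof.** After passing to an open subgroup we may assume that $\Gamma$ acts trivially on $\Pi/D_2$. Let $A$ be generated by $\Gamma$, by $\theta$ and by the inner automorphisms. It also acts trivially on $\Pi/D_2$, so it is a finitely generated pro-$p$ group. Let $\tau$ be as in Proposition 6.2. Since $1/\alpha<\tau<1$, the number
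$$\eta=-(1-2g\tau+\tau^2)$$
is positive.

Choose $k_0\ge2$ with
$$2g\sum_{k\ge k_0}u_k\tau^{k+1}<\eta/2.$$
For each $k\ge k_0$, choose $u_k$ elements of $A_k$ whose images generate $\mathfrak a_k/\mathrm{ad}\,\mathfrak g_k$. Let $\Sigma_1$ be the set of all these elements. The $A_k$ have trivial intersection. So, by successive approximation, the group generated by $\Sigma_1$ and the inner automorphisms contains $A_{k_0}$.

The group $A/A_{k_0}$ is a successive extension of finitely many $p$-adic analytic pro-$p$ groups, so it has finite rank [8, Ch. 3]. This means that there is an integer $e$ such that each of its subgroups is generated by $e$ elements. Choose $m\ge2$ with
$$2ge\,\tau^m<\eta/2.$$
Let $A'$ be the kernel of the action of $A$ on the finite group $\Pi/D_m$. It is open in $A$. Choose a set $\Sigma_2\subset A'$ of at most $e$ elements that generates the image of $A'$ in $A/A_{k_0}$. Then $A'$ lies in the group generated by $\Sigma=\Sigma_1\cup\Sigma_2$ and the inner automorphisms.

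Let $N$ be normally generated by the elements
$$\sigma(y_j)\,y_j^{-1},\qquad\sigma\in\Sigma,\quad1\le j\le2g.$$
For the elements of $\Sigma_1$ chosen in $A_k$, these lie in $C_{k+1}\subset D_{k+1}$. For the elements of $\Sigma_2$ they lie in $D_m$. Their total contribution to the sum in Definition 2.1 is less than $\eta$. So $N$ is small.

Let $q:\Pi\to\Pi/N$ be the projection. For $\sigma\in\Sigma$, the homomorphisms $q\circ\sigma$ and $q$ agree on the generators, so they are equal. Thus $\sigma$ preserves $N$ and acts trivially on $\Pi/N$. The automorphisms that preserve $N$ and induce inner automorphisms of $\Pi/N$ form a closed subgroup of $\mathrm{Aut}(\Pi)$. It contains $\Sigma$ and the inner automorphisms, and hence $A'$. So the open subgroup $\Gamma\cap A'$ has the required property. ∎

The theorem applies in particular to the closure of the mapping class group of a pointed closed surface of genus at least 2.
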